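# Isomorphism of equational graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isomorphism problem for equational graphs, the countable graphs defined by finite systems of hyperedge replacement equations, is shown to be EXPTIME-complete. Courcelle's decidability proof from 1989 goes through monadic second-order logic and comes with no elementary bound. For acyclic systems, which describe finite graphs succinctly, the problem is PSPACE-complete. It remains coNP-hard for straight-line grammars in which no hyperedge visits a vertex twice. Unless P = NP, this answers a question of Maneth and Peternek negatively.

## 1 Introduction

For many classes of finitely presented infinite structures, isomorphism is undecidable. For automatic structures it is $\Sigma^1_1$-complete [10], even for order trees and linear orders [11]. A classical exception is the class of *equational graphs*, the least solutions of finite systems of hyperedge replacement equations [1, 5]. It contains the regular trees and the context-free graphs of Muller and Schupp [16], and it allows vertices of infinite degree. Courcelle showed that every equational graph is characterized by a monadic second-order sentence and deduced that isomorphism is decidable [4, 5]. His procedure calls the decision algorithm for this logic and comes with no elementary time bound. We know of no elementary bound in the literature.

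Sharp bounds are available for trees. Lohrey and Mathissen proved that isomorphism of regular trees is P-complete for presentations by DFAs and EXPTIME-complete for presentations by NFAs [13]. Wächter recently showed NL-completeness for deterministic context-free trees [17].

Our first main result is that *isomorphism of equational graphs is EXPTIME-complete* (Section 3). Both bounds start from the treatment of regular trees in [13].

The upper bound in [13] computes isomorphism as a greatest fixed point over finitely many types of subtrees, comparing finite or infinite numbers of children in each step. For graphs this is not enough, because an isomorphism $G\to H$ need not respect the equations. As in algorithms for finite graphs of bounded treewidth [2, 6], we follow a decomposition of $G$ and look for matching vertices in $H$. But these vertices may lie arbitrarily deep in $H$, so there are infinitely many candidates. The main new step is to leave the long paths leading to them unspecified, as *gaps*, and to fill the gaps later. This is sound because each gap lies within a single connected component, so that no two subproblems compete for it. A marking scheme in the style of Miyano and Hayashi [15] ensures that all gaps get finite fillings.

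The lower bound uses the other idea of [13]: an infinite Boolean formula, in which illegal computations are cut off by local tests, is evaluated by the isomorphism gadgets of Jenner et al. [9].

The second part of the paper concerns acyclic systems. These describe finite graphs of up to exponential size, like the hierarchical graphs of Lengauer and Wagner [8]. For trees given by linear straight-line grammars, Lohrey, Maneth and Peternek solved isomorphism in polynomial time, and for non-linear grammars they showed PSPACE-hardness [12]. Maneth and Peternek asked whether polynomial time suffices for graphs given by straight-line hyperedge replacement grammars [14]. We show that the problem is PSPACE-complete for acyclic systems in general, and coNP-hard even if no hyperedge visits a vertex twice (Section 4).

## 2 Preliminaries

### 2.1 Complexity theory

Hardness refers to polynomial time many-one reductions. Alternating polynomial space equals EXPTIME, and alternating polynomial time equals PSPACE [3]. We write $\omega$ for the countably infinite cardinal.

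**Lemma 2.1.** Take a finite bipartite graph whose vertices have weights in $\mathbb N\cup\{\omega\}$, written in binary. Replace each vertex by as many copies as its weight, and join copies of adjacent vertices. Whether the resulting graph has a perfect matching can be decided in polynomial time.

*Proof.* Two conditions are necessary: every vertex of weight $\omega$ has a neighbour of weight $\omega$, and some matching covers all copies of the vertices of finite weight. They are also sufficient. The latter matching can be taken finite. The remaining copies can then be distributed over the edges between vertices of weight $\omega$, infinitely many to each edge. The second condition is an integer flow problem with lower and upper bounds [7]. ∎

### 2.2 Graphs

A *graph* has a countable set of vertices and a set of directed edges with labels from a finite alphabet. Loops are allowed. Adjacency, paths and connectivity ignore directions and labels. For a vertex set $C$, let $N(C)$ be the set of vertices outside $C$ that are adjacent to $C$.

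A *piece* $(C,\bar z)$ consists of a nonempty connected set $C$ with finite $N(C)$ and an enumeration $\bar z$ of $N(C)$ without repetitions. An *isomorphism of pieces* $(C,\bar z)$ and $(C',\bar z')$ is a bijection $C\cup N(C)\to C'\cup N(C')$ that maps $\bar z$ to $\bar z'$ and preserves all edges and non-edges with an end in $C$.

### 2.3 Systems of equations

A *system* $\mathcal S$ has finitely many nonterminals, among them a start nonterminal without parameters. Each nonterminal $A$ has one equation

$$A(x_1,\dots,x_k)\;=\;\mathsf{new}\ y_1,\dots,y_l:\ \alpha_1,\dots,\alpha_m .$$

The *parameters* $x_i$ and the *local variables* $y_i$ are pairwise distinct. Each $\alpha_i$ is an *edge atom* $a(u,v)$ or a *call* $B(u_1,\dots,u_j)$, whose arguments are variables of the equation.

The root of the *derivation tree* is labelled with the start nonterminal. A node labelled $A$ has one child for each call in the equation of $A$. At each node, one new vertex is *born* for each local variable, and this variable *holds* it. A parameter holds the vertex that the corresponding argument holds at the parent node. The graph $G(\mathcal S)$ consists of all these vertices and of the edges specified by the edge atoms at all nodes. Such graphs are called *equational*.

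A system is *acyclic* if no nonterminal calls itself, directly or indirectly. It is *repetition-free* if the arguments of each atom are pairwise distinct. Acyclic repetition-free systems are straight-line hyperedge replacement grammars in the sense of [14].

**Remark 2.2.** The systems of [1, 5] also allow terminal hyperedges, parallel edges and repeated sources. These features can be removed in polynomial time. Represent each terminal hyperedge by a vertex with numbered edges to its ends, and mark the sources of the start nonterminal by loops. To remove repeated sources, compute as a least fixed point which sources of each nonterminal get identified. Then perform these identifications in all right-hand sides and keep one parameter per class.

## 3 Isomorphism problem for equational graphs

### 3.1 Upper bound

**Theorem 3.1.** The problem below belongs to EXPTIME.

INPUT: Systems $\mathcal S_1$ and $\mathcal S_2$.
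QUESTION: $G(\mathcal S_1)\cong G(\mathcal S_2)$?

The proof occupies Sections 3.2–3.5. Section 3.2 decomposes an equational graph into connected parts of finitely many types. Section 3.3 characterizes isomorphism as a greatest fixed point. Section 3.4 introduces finite descriptions of pieces, and Section 3.5 computes the fixed point on these descriptions.

We first add to both systems a *root vertex*. It is born first, is passed to every nonterminal, and has an edge with a new label to every vertex, including itself. This does not change the answer and makes both graphs connected. Call the resulting graphs $G$ and $H$. Let $n$ bound the sizes of the resulting systems, and put

$$d=n^3+n .$$

*Exponential* always means $2^{n^{O(1)}}$.

### 3.2 Cones

This subsection applies to both graphs. Write $u\prec v$ if $u$ is born at a proper ancestor of the birth node of $v$, or at the same node for an earlier variable. The predecessors of a vertex form a finite chain, and adjacent vertices are comparable. Hence every nonempty connected set has a least element, its *top*.

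The *cone* $K(v)$ is the component of $v$ in the subgraph induced by $\{u\mid u\succeq v\}$. The vertices in $N(K(v))$ are the *ports* of $v$. Each port precedes $v$ and is held by a variable at the birth node of $v$, so there are at most $n$ ports. We order them by the first variable that holds them.

Every component of $K(v)\setminus\{v\}$ is the cone of its top. We call these tops the *children* of $v$. This arranges all vertices in a tree, the *cone tree*, in which $K(v)$ is the set of descendants of $v$. The ports of $v$ are ancestors of $v$, and the largest one is its parent. Every edge is a loop or joins a vertex to one of its ports. Let $K_j(v)$ consist of $v$ and its descendants at most $j$ levels below $v$.

**Lemma 3.2.** For each port $x$ of $v$ there is a path from $v$ to $x$ whose vertices other than $x$ lie in $K_d(v)$.

*Proof.* Unfold a nonterminal $A$ with distinct vertices for its parameters, keeping only the edges produced at depth less than $h$. Let $\Lambda_h$ be the set of triples $(A,i,j)$, $i\ne j$, such that parameters $i$ and $j$ are then joined by a path with no parameter as an inner vertex.

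Cut such a path at the vertices held by variables of the topmost node. Each segment is an edge produced at that node or is produced in the subtree of a single child. In the latter case it comes from a triple for the nonterminal of that child. So $\Lambda_{h+1}$ is a monotone function of $\Lambda_h$. As there are at most $n^2$ triples, $\Lambda_h\subseteq\Lambda_{n^2}$ for all $h$.

Now take a path from $v$ to $x$ with inner vertices in $K(v)$. Cut it in the same way at the birth node $s$ of $v$, and replace the segments using $\Lambda_{n^2}$. The inner vertices of the new walk are $\succeq v$, so they lie in $K(v)$. They are born at most $n^2$ levels below $s$. Each therefore has at most $n(n^2+1)=d$ predecessors $\succeq v$. ∎

**Lemma 3.3.** Let $C$ be connected with top $t$. Let $y\in K(t)\cap(C\cup N(C))$, and let $w$ lie on the path from $t$ to $y$ in the cone tree. If $K_d(w)\cap N(C)=\emptyset$, then $w\in C$.

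*Proof.* Assume $w\ne t$. There is a path in the graph from $t$ to $y$ whose vertices other than $y$ lie in $C$. It enters $K(w)$ from a port $x\in C$ of $w$. By Lemma 3.2, some path from $x$ to $w$ avoids $N(C)$. This path stays in $C$. ∎

The *type* of a vertex $v$ consists of the nonterminal at its birth node, its local variable, and the information which parameters of that node hold equal vertices. There are exponentially many types.

Each port of a child $u$ of $v$ is either $v$ or a port of $v$. The *slot* of $u$ consists of the type of $u$ and the map that records, for each port of $u$, which of these vertices it is. The type of $v$ determines:

- the number of ports of $v$;
- the loops at $v$ and the edges between $v$ and its ports;
- the slots of its children, and the number of children in each slot, called the *capacity* of the slot.

These data form the *cone table*. The table determines the piece formed by the cone and the ports of a vertex of type $\tau$. We denote this piece by $G_\tau$ or $H_\tau$, respectively.

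**Lemma 3.4.** The cone table, with capacities in $\mathbb N\cup\{\omega\}$ written in binary, can be computed in exponential time.

*Proof.* By the proof of Lemma 3.2, the ports of a type can be read off from an unfolding of depth $n^2+1$.

Let $v$ be born at $s$. The *state* of a derivation node below $s$ consists of its nonterminal, the equalities among its parameters, and the equalities between its parameters and the variables of $s$. The state of a node determines those of its children. So the nodes below $s$ correspond to the paths from an initial state in a directed multigraph of exponential size. The reachable states reveal all edges between $v$ and its ports, and all loops at $v$.

A vertex $u$ is a child of $v$ exactly if $v$ is its largest port. For $u$ born at $s$, this and the slot of $u$ can be checked directly. For $u$ born below $s$, they depend only on the variable of $u$ and the state of its birth node. The capacities are therefore sums of path counts. A count is $\omega$ if one of the paths meets a cycle. Otherwise it is obtained by dynamic programming and has exponentially many bits. ∎

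We keep only the types reachable from the type of the root vertex.

### 3.3 Splits

**Definition 3.5 (split).** Let $u$ be a vertex of $G$ with type $\tau$ and ports $\bar x$. Let $(C,\bar z)$ be a piece with $|\bar z|=|\bar x|$. A *split* of $(\tau,(C,\bar z))$ consists of a vertex $v\in C$ and a bijection from the children of $u$ to the components of $C\setminus\{v\}$. For the map $h\colon\bar xu\mapsto\bar zv$ we require:

1. $h$ preserves all edges and non-edges between $u$ and $\bar xu$.
2. If a child $u'$ with type $\tau'$ and ports $\bar x'$ is matched with $C'$, then $h(\bar x')$ enumerates $N(C')$.

The pairs $(\tau',(C',h(\bar x')))$ are the *successors* of the split.

The next lemma replaces the level-by-level construction of tree isomorphisms in [13]. The additional point is that no vertex can be postponed forever.

**Lemma 3.6.** Let $R$ be a set of pairs $(\tau,(C,\bar z))$. Suppose each pair in $R$ has a split whose successors belong to $R$, up to isomorphism of pieces. Then $G_\tau\cong(C,\bar z)$ for all pairs in $R$.

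*Proof.* Let $f$ map the ports of $G_\tau$ to $\bar z$. Apply splits top-down. This assigns to every vertex $u$ in the cone a connected set $C_u$ and a split vertex $f(u)\in C_u$, such that $f$ maps the ports of $u$ onto $N(C_u)$. The map $f$ is injective.

Let $x$ be a proper ancestor of $u$ or a port of $G_\tau$. If $x$ is a port of $u$, the edges between $u$ and $x$ are preserved by condition 1. If not, neither $u,x$ nor $f(u),f(x)$ are adjacent. Loops are preserved by condition 1 as well. Incomparable vertices are mapped into different components of some split. So $f$ preserves edges and non-edges.

Suppose some vertex of $C$ is not in the image. Then there is an infinite chain $C=C_0\supset C_1\supset\cdots$ with nonempty intersection $D$, where $C_{i+1}$ is a component of $C_i\setminus\{v_i\}$ and $|N(C_i)|\le n$. Since $C_i$ is connected, some vertex of $C_i\setminus D$ is adjacent to $D$. It lies in $C_j\setminus C_{j+1}$ for some $j\ge i$ and is adjacent to $C_{j+1}$, so it equals $v_j$. Thus infinitely many $v_j$ are adjacent to $D$. Any $n+1$ of them lie in $N(C_l)$ for large $l$, a contradiction. ∎

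### 3.4 Patterns

In this subsection, types and slots are those of $H$.

A *stretch* is a nonempty sequence of slots that describes a downward path $u_0,\dots,u_m$ in the cone tree. It *covers* $u_0,\dots,u_{m-1}$. Its *profile* consists of the types of $u_0$ and $u_m$ and the partial map that sends a port of $u_m$ to the equal port of $u_0$, if there is one. The other ports of $u_m$ are covered vertices. Concatenating stretches composes their profiles. Hence the set of all profiles can be computed in exponential time.

**Definition 3.7 (scheme).** A *scheme of type $\sigma$* is a finite, possibly empty, rooted tree. Its nodes carry types, and the root has type $\sigma$. Each node is *explicit* or a *gap*.

- Each child of an explicit node is assigned a slot of that node with the right type. No slot is used beyond its capacity.
- A gap has exactly one child. It is labelled with a profile leading from its own type to the type of the child.

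A *filling* assigns to each gap a stretch with the given profile. The scheme is *safe* for a set $Z$ of explicit nodes if at least $d$ explicit nodes lie strictly between any gap and any node of $Z$ below it.

A filled nonempty scheme is a finite subtree of the cone tree of $H_\sigma$ containing the top. It is unique up to permuting children in the same slot. An explicit node is one vertex, and a gap is the path of its covered vertices. Safety implies $K_d(w)\cap Z=\emptyset$ for every covered vertex $w$.

The ports of a node are those of its first vertex. By following slots and profiles upwards, we can *locate* each port without knowing the filling. It is a port of $H_\sigma$, an explicit node, or some vertex covered by a particular gap. In particular, the edges among explicit nodes, and between them and the ports of $H_\sigma$, do not depend on the filling.

**Lemma 3.8.** Fill a nonempty scheme that is safe for $Z$. Delete $Z$ and the ports from $H_\sigma$.

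(a) The vertices covered by one gap lie in a single component.

(b) Every component is either *special*, meaning that it meets the filled scheme, or *plain*, meaning that it is the cone of an unused child of a node in $Z$.

(c) The following do not depend on the filling and can be computed in time polynomial in the sizes of the scheme and the cone table: the partition of the remaining nodes into special components, the number of plain components for each node and slot, and the neighbourhoods of all components.

*Proof.* We define a finite graph, the *sketch*. Its vertices are the ports of $H_\sigma$, the nodes of the scheme, and a *side vertex* for each slot of an explicit node that is not used to capacity. A side vertex stands for the cones of the unused children in its slot. A gap stands for its covered vertices together with the cones of their children outside the filled scheme. Ports and explicit nodes stand for themselves. These sets partition $H_\sigma$.

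Join an explicit node to the location of each port to which it is adjacent. Join a gap or a side vertex to the locations of all its ports. Every edge of $H_\sigma$ between two different sets then gives an edge of the sketch.

Conversely, by Lemma 3.2 and safety, each covered vertex is joined to each of its ports, including its parent, by a path with no deleted inner vertex. The cones hanging off a gap are connected, avoid $Z$ and are adjacent to their parents. So the set of a gap lies in one component, which proves (a). This component contains or is adjacent to every port of the gap.

Each cone of a side vertex is connected and adjacent to all its ports. If all these ports are deleted, the cones are plain components. Otherwise they all belong to one special component.

Hence, after deleting $Z$ and the ports from the sketch, the isolated side vertices describe the plain components. The other components of the sketch correspond to the special components and have the same deleted neighbours. This proves (b) and (c). ∎

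The top of a special component is an ancestor of a vertex in the filled scheme. By (a), it is an explicit node or the first vertex of a gap.

**Definition 3.9 (pattern).** A *pattern* is a scheme of some type $\sigma$ with a repetition-free tuple $\bar z$ of explicit nodes and ports of $H_\sigma$ such that:

1. The scheme is safe for the nodes in $\bar z$.
2. All leaves occur in $\bar z$, and the root does not.
3. If $C$ is the component of the top of $H_\sigma$ after deleting $\bar z$ and the ports, then $\bar z$ enumerates $N(C)$.

Each filling yields a piece $(C,\bar z)$, called an *instance* of the pattern.

Condition 3 does not depend on the filling, by Lemma 3.8. An empty pattern describes a whole cone with its ports in some order. By Lemma 3.3, *all covered vertices of an instance lie in $C$*.

**Definition 3.10 (extension).** An *extension* of a pattern $P$ is a scheme $Q$ with an explicit node $v$, obtained in two steps.

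1. Each gap $g$ of $P$ is replaced by a nonempty path of explicit nodes and gaps whose slots and profiles compose to the profile of $g$. The gaps on this path are the *heirs* of $g$.
2. Either $v$ is one of the explicit nodes now present, or a new path of explicit nodes and gaps ending in $v$ is attached to an explicit node. If $P$ is empty, this path is all of $Q$.

We require that $Q$ is safe for the nodes in $\bar zv$ and that $v\in C$.

A filling of $Q$ induces a filling of $P$ with the same piece $(C,\bar z)$. The components of $C\setminus\{v\}$ are those components given by Lemma 3.8 for the nodes in $\bar zv$ that are adjacent to $v$.

For such a component $C'$ and an enumeration $\bar z'$ of $N(C')$, we define a pattern $P'$. Let $t'$ be the top of $C'$. If $C'$ is plain, $P'$ is the empty pattern with the type of $t'$. Otherwise $P'$ consists of the nodes of $Q$ on the paths from $t'$ down to the entries of $\bar z'$ in $K(t')$. In both cases the entries of $\bar z'$ outside $K(t')$ are ports of $t'$. By Lemma 3.8, $P'$ does not depend on the filling.

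**Lemma 3.11.** For every filling of $Q$, the restricted filling of $P'$ has the instance $(C',\bar z')$, up to isomorphism. Each gap of $Q$ belongs to the pattern of exactly one component of $C\setminus\{v\}$.

*Proof.* The set $C'$ is the component of $t'$ in $K(t')\setminus N(C')$. This gives the first claim. Safety is inherited from $Q$, so $P'$ is indeed a pattern.

Let $g$ be a gap of $Q$. It lies above a leaf, and every leaf belongs to $N(C)\cup\{v\}$. By Lemma 3.3, its covered vertices lie in $C$. By Lemma 3.8(a), they lie in one component $C'$ of $C\setminus\{v\}$.

The cone of the first covered vertex is connected, meets $C'$, and contains a leaf of $Q$, which is not in $C'$. So it contains a vertex of $N(C')$. Hence $g$ belongs to the pattern of $C'$. It belongs to no other, since the covered vertices of an instance lie in its piece. ∎

### 3.5 An exponential time isomorphism test

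It remains to exclude gaps that are refined forever. Such a gap would, for example, let a vertex "at infinite depth" on a one-way infinite path imitate a vertex on a two-way infinite path.

Put $L=4n(d+1)$. A *position* is a triple $(\tau,P,M)$. Here $\tau$ is a type of $G$, $P$ is a pattern with at most $L$ nodes whose tuple has one entry for each port of $\tau$, and $M$ is a set of gaps of $P$, called *marked*.

A *move* from $(\tau,P,M)$ consists of an extension $Q$ with at most $2L$ nodes and a bijection that, together with $v$, forms a split of $(\tau,(C,\bar z))$. Whether it is a split does not depend on the filling of $Q$. Each matched pair yields a type $\tau'$ and a pattern $P'$, and we require that $P'$ has at most $L$ nodes. Let $M'$ be the set of heirs of marked gaps that belong to $P'$.

- If $M'\neq\emptyset$, then $(\tau',P',M')$ is a *pending successor* of the move.
- Otherwise $(\tau',P',\{\text{all gaps of }P'\})$ is a *settled successor*.

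For sets $X,Y$ of positions, let $\Phi(X,Y)$ be the set of positions that have a move with all pending successors in $X$ and all settled successors in $Y$. Let $\Psi(Y)$ be the least fixed point of $X\mapsto\Phi(X,Y)$, and let $W$ be the greatest fixed point of $\Psi$. The initial position $p_0$ consists of the type of the root of $G$, the empty pattern with the type of the root of $H$, and $M=\emptyset$.

**Lemma 3.12.** If $p_0\in W$, then $G\cong H$.

*Proof.* The set $W=\Psi(W)$ is the union of the stages $X_0=\emptyset$, $X_{i+1}=\Phi(X_i,W)$. The *rank* of $p\in W$ is the least $i$ with $p\in X_i$. For each $p\in W$, fix a move whose successors lie in $W$ and whose pending successors have smaller rank.

We define a stretch $s(p,g)$ for every $p\in W$ and every gap $g$ of $p$. Take the path that replaces $g$ in the chosen extension. By Lemma 3.11, each heir $g'$ belongs to the successor $p'$ of exactly one component. Substitute $s(p',g')$ for $g'$ and concatenate.

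This recursion is well-founded. The heirs of a marked gap are marked gaps of pending successors. So induction on the rank defines $s$ on all marked gaps. An heir of an unmarked gap lies in a settled successor, where it is marked, or in a pending successor, which has smaller rank. A second induction on the rank defines $s$ on all gaps. By construction, $s(p,g)$ has the profile of $g$.

Let $I_p$ be the instance given by the filling $s(p,\cdot)$. Fill every gap $g'$ of the extension chosen for $p$ with $s(p',g')$, where $p'$ is the successor containing it. This induces the filling $s(p,\cdot)$. By Lemma 3.11, the move becomes a split of $I_p$ whose successors have the pieces $I_{p'}$. Lemma 3.6 therefore applies to the pairs $(\tau,I_p)$ with $p=(\tau,P,M)\in W$. For $p_0$ it gives $G\cong H$. ∎

**Lemma 3.13.** If $G\cong H$, then $p_0\in W$.

*Proof.* Let $f\colon G\to H$ be an isomorphism. For a vertex $u$ of $G$, let $C_u=f(K(u))$, and let $t_u$ be its top in $H$. Let $F_u$ be the union of the paths in the cone tree of $H$ from $t_u$ to the vertices of $N(C_u)\cap K(t_u)$.

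Going down the cone tree of $G$, we choose sets $E_u\subseteq F_u$ with two properties.

- **(I1)** If $w\in F_u$ has two children in $F_u$, or $K_d(w)$ meets $N(C_u)$, then $w\in E_u$.
- **(I2)** If $w\in E_u$, then $K_d(w)\not\subseteq C_u$, or $w$ has two children whose cones are not contained in $C_u$.

Let $P_u$ have the vertices of $E_u$ as explicit nodes, and one gap for each maximal path in $F_u\setminus E_u$. Its tuple is the image under $f$ of the ports of $u$. By (I1), $P_u$ is a pattern with instance $C_u$.

*Size of $P_u$.* At most $n(2d+1)$ vertices $w$ have the property that $K_{2d}(w)$ meets $N(C_u)$. Consider any other $w\in E_u$. By Lemma 3.3, $w\in C_u$. By Lemma 3.2, every other vertex of $K_d(w)$ is joined to its parent by a path avoiding $N(C_u)$. Hence $K_d(w)\subseteq C_u$.

By (I2), $w$ has two children, both in $C_u$, whose cones are not contained in $C_u$. Both cones meet $N(C_u)$, so $w$ has two children in $F_u$. There are fewer than $n$ such vertices, since $F_u$ has at most $n$ leaves. Thus $|E_u|\le 2n(d+1)$. Every gap is followed by an explicit node, so $P_u$ has at most $L$ nodes.

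*Choice of the sets $E_u$.* At the root, $F_u=E_u=\emptyset$. Suppose $E_u$ is chosen, and let $v=f(u)$. Let $F^+$ be the union of $F_u$ and the tree path from $t_u$ to $v$. Obtain $E^+$ from $E_u$ by adding:

- all $w\in F^+$ with $v\in K_d(w)$;
- the lowest vertex of $F_u$ above $v$, if $F_u\ne\emptyset$ and $v\notin F_u$.

With the maximal paths in $F^+\setminus E^+$ as gaps, this is an extension of $P_u$. It has at most $L+2d+4\le 2L$ nodes.

For each child $u'$ of $u$, the set $C_{u'}$ is a component of $C_u\setminus\{v\}$, and $F_{u'}\subseteq F^+$. Put $E_{u'}=E^+\cap F_{u'}$.

Property (I1) holds for $u'$ because $N(C_{u'})\subseteq N(C_u)\cup\{v\}$ and all branching vertices of $F^+$ lie in $E^+$. Property (I2) persists for the vertices of $E_u$ because $C_{u'}\subseteq C_u$. It holds for the added vertices of the first kind because $v\notin C_{u'}$. The added vertex of the second kind either lies in $N(C_u)$, or has a child in $F_u$ and another child whose cone contains $v$. So it satisfies (I2) too.

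The pattern $P_{u'}$ is exactly the one that the extension assigns to $C_{u'}$. Hence $f$ defines a move. Propagating the marks by the rules for moves gives a position $p_u$ for every $u$, starting with $p_0$.

*The marks.* Let $Y=\{p_u\mid u\in G\}$. The marked gaps of $p_u$ cover finitely many vertices, all in $C_u$. Let $m(u)$ be the largest depth below $u$ of an $f$-preimage of such a vertex, or $0$ if there is none. Heirs cover only vertices that were covered before. So $m(u')<m(u)$ whenever $p_{u'}$ is a pending successor of $p_u$. Induction on $m(u)$ gives $p_u\in\Psi(Y)$. Thus $Y\subseteq\Psi(Y)$, and therefore $p_0\in Y\subseteq W$. ∎

*Proof of Theorem 3.1.* Compute both cone tables by Lemma 3.4. There are exponentially many types, slots and profiles, and $L$ is polynomial in $n$. Hence there are exponentially many positions and extensions.

To evaluate $\Phi(X,Y)$ at a position, try all extensions. For each, check condition 1 of Definition 3.5 and compute the components by Lemma 3.8. Group the children of $\tau$ by slot and the plain components by node and slot. Each special component forms a group of its own. Whether a child may be matched with a component, with a successor in $X$ or $Y$ as required, depends only on their groups. So Lemma 2.1 decides in exponential time whether a suitable bijection exists.

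Fixed point iteration computes $W$ with exponentially many evaluations of $\Phi$. By Lemmas 3.12 and 3.13, $G\cong H$ if and only if $p_0\in W$. ∎

### 3.6 Lower bound

We adapt the infinite Boolean formulas of [13]. There, an NFA detects illegal computations. Here the tape contents are carried in the parameters, much as truth values are carried by non-linear tree grammars in [12].

Fix two vertices $z_0,z_1$. We consider possibly infinite rooted trees whose leaves may have an edge to $z_0$ or $z_1$. Isomorphisms must preserve the root and fix $z_0$ and $z_1$. We use three constructors:

- $[b]$ is a single root with an $e$-edge to $z_b$.
- $\langle S,T\rangle$ has a new root with a $1$-edge to a copy of $S$ and a $2$-edge to a copy of $T$.
- $\{S,T\}$ has a new root with $3$-edges to copies of $S$ and $T$.

A *test* is a pair of such trees. It is *true* if the two trees are isomorphic. Following [9], put

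$$
\begin{aligned}
(S,S')\wedge(T,T')&=\big(\langle S,T\rangle,\ \langle S',T'\rangle\big),\\
(S,S')\vee(T,T')&=\big(\{\langle S,T\rangle,\langle S',T'\rangle\},\ \{\langle S,T'\rangle,\langle S',T\rangle\}\big).
\end{aligned}
$$

**Lemma 3.14.** These operations compute the conjunction and the disjunction of the truth values of tests.

*Proof.* For $\wedge$ this is immediate. For $\vee$, an isomorphism maps $\langle S,T\rangle$ to $\langle S,T'\rangle$ or to $\langle S',T\rangle$. So $T\cong T'$ or $S\cong S'$. Conversely, each of these gives an isomorphism. ∎

**Theorem 3.15.** The problem below is EXPTIME-hard, and hence EXPTIME-complete.

INPUT: Systems $\mathcal S_1$ and $\mathcal S_2$.
QUESTION: $G(\mathcal S_1)\cong G(\mathcal S_2)$?

*Proof.* Take an alternating polynomial space machine for an EXPTIME-complete language. We may assume that it has no infinite computations and that every non-halting configuration has two successors. On a given input it uses a binary tape $c\in\{0,1\}^m$. Include the head position in the state. There are still polynomially many states.

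A non-halting state $q$ scans some cell $i$. On reading $b$, its two transitions write $b_1,b_2$ and enter the states $q_{b,1},q_{b,2}$. Let $\circ$ be $\vee$ if $q$ is existential and $\wedge$ if $q$ is universal. Define

$$
\Theta(q,c)=\bigvee_{b\in\{0,1\}}\Big(([c_i],[b])\wedge\big(\Theta(q_{b,1},c[i:=b_1])\circ\Theta(q_{b,2},c[i:=b_2])\big)\Big).
$$

For accepting $q$ let $\Theta(q,c)=([0],[0])$, and for rejecting $q$ let $\Theta(q,c)=([0],[1])$. All recursive occurrences lie below constructors, so these equations define unique trees.

The disjunct with $b\ne c_i$ is false, whatever lies below it. By Lemma 3.14 and induction along the computation tree, a reachable configuration $(q,c)$ is accepting if and only if $\Theta(q,c)$ is true.

The two trees of $\Theta(q,c)$ are generated by nonterminals $A_q$ and $B_q$ with parameters $(r,z_0,z_1,x_1,\dots,x_m)$. Here $r$ holds the root and $x_j$ holds $z_{c_j}$. Each equation creates a tree of constant size with calls at its leaves. The tree $[c_i]$ is an edge atom with target $x_i$. Writing a bit $b'$ means passing $z_{b'}$ in place of $x_i$. In particular, the equations do not depend on $c$.

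The start equations of $\mathcal S_1$ and $\mathcal S_2$ create $r,z_0,z_1$ and mark them with distinct loops. They then call $A_q$ and $B_q$, respectively, for the initial configuration. The two graphs are isomorphic if and only if the machine accepts. ∎

## 4 Isomorphism problem for acyclic systems

### 4.1 Upper bound

**Theorem 4.1.** The problem below belongs to PSPACE.

INPUT: Acyclic systems $\mathcal S_1$ and $\mathcal S_2$.
QUESTION: $G(\mathcal S_1)\cong G(\mathcal S_2)$?

*Proof.* Add root vertices as in Section 3.1. A vertex is named by its birth node and its variable, using polynomially many bits. A piece is named by its tuple and one of its vertices. Adjacency and connectivity can be decided in polynomial space. So cones, ports, children and components can be enumerated in polynomial space. The cone tree has height at most $n$.

We decide recursively whether the cone of a vertex $u$ of $G$ is isomorphic to a piece $(C,\bar z)$ of $G$ or $H$. This holds exactly if there is a split all of whose successors are isomorphic pairs.

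Try all $v\in C$ that satisfy condition 1 of Definition 3.5. Check that $u$ has as many children as $C\setminus\{v\}$ has components. Then, for every child $u'$ with ports $\bar x'$, compare two numbers:

- the number of children $u''$ of $u$ such that $(K(u''),\bar x')$ is a piece isomorphic to $(K(u'),\bar x')$;
- the number of components $C'$ such that $(C',h(\bar x'))$ is a piece isomorphic to $(K(u'),\bar x')$.

The required bijection exists exactly if all these checks succeed. Every recursive call is made for a child of $u$, so the recursion has depth at most $n$. Each level needs polynomial space. ∎

### 4.2 Lower bounds

**Theorem 4.2.** The problem in Theorem 4.1 is PSPACE-hard, and hence PSPACE-complete.

*Proof.* Apply the construction of Theorem 3.15 to an alternating polynomial time machine. Include a step counter in the states, and make all states beyond the time bound rejecting. The resulting systems are acyclic. ∎

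The last two reductions pass the same vertex for several parameters. Without repetitions we can still permute the parameters, and this suffices for coNP-hardness.

**Theorem 4.3.** The problem below is coNP-hard.

INPUT: Acyclic repetition-free systems $\mathcal S_1$ and $\mathcal S_2$.
QUESTION: $G(\mathcal S_1)\cong G(\mathcal S_2)$?

*Proof.* Let $\varphi$ be a CNF formula with variables $x_1,\dots,x_m$ and $r$ clauses. We work in the ring

$$\mathbb Z[X_1,\dots,X_m]/(X_1^2-1,\dots,X_m^2-1),$$

whose elements are multilinear polynomials.

For an element $F$ with nonnegative coefficients, define a graph $G_F$. It has vertices $z_{1,0},z_{1,1},\dots,z_{m,0},z_{m,1}$, joined in this order by a directed path of $a$-edges. For each monomial $X_1^{b_1}\cdots X_m^{b_m}$ it has as many further vertices as the coefficient of that monomial. Each of them has $e$-edges to $z_{1,b_1},\dots,z_{m,b_m}$. An isomorphism must fix the path, so $G_F\cong G_{F'}$ if and only if $F=F'$.

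A nonterminal with $2m$ parameters *represents* $F$ if calling it on the path vertices creates exactly these further vertices and edges. The constant $1$ is represented by an equation with one local variable. A sum is represented by a list of calls. Multiplication by $X_i$ is represented by swapping the $i$-th pair of arguments. All these equations are repetition-free.

For the $j$-th clause, let $D_j$ be the sum of $1+X_i$ over its literals $x_i$ and of $1-X_i$ over its literals $\neg x_i$. Write $D_j=D_j^+-D_j^-$ with nonnegative coefficients. Put $F_0^+=2$, $F_0^-=1$, and

$$
F_j^+=D_j^+F_{j-1}^++D_j^-F_{j-1}^-,\qquad
F_j^-=D_j^+F_{j-1}^-+D_j^-F_{j-1}^+ .
$$

These recurrences give acyclic repetition-free systems of polynomial size for $G_{F_r^+}$ and $G_{F_r^-}$. Moreover,

$$F_r^+-F_r^-=D_1\cdots D_r .$$

A multilinear polynomial is zero exactly if it vanishes on $\{1,-1\}^m$. Read $1$ as true and $-1$ as false. Then the value of $D_j$ is twice the number of true literals in the $j$-th clause. Hence $F_r^+=F_r^-$ if and only if $\varphi$ is unsatisfiable. ∎

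## 5 Conclusion and open problems

Table 1 collects the bounds.

| | repetition-free | general |
|---|---|---|
| acyclic | coNP-hard, in PSPACE | PSPACE-complete |
| arbitrary | coNP-hard, in EXPTIME | EXPTIME-complete |

*Table 1. The isomorphism problem for graphs given by systems of equations.*

The exact complexity for repetition-free systems remains open. All our lower bounds use an unbounded number of parameters. We do not know whether the problem can be solved in polynomial time when the size of each equation is bounded by a constant, even for acyclic systems. A positive answer would extend the result of [12] from compressed trees to compressed graphs of bounded treewidth.
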